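\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\def\R{\mathbb{R}}
\def\p{\partial}
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}{\bf Proposition}[section]
\newtheorem{corollary}{\bf Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Global regularity for the 3D chemorepulsion system]{Global regularity of large radial solutions to the fully parabolic chemorepulsion system in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system $u_t=\Delta u+\nabla\cdot(u\nabla w)$, $w_t=\Delta w-\sigma w+u$ in three dimensions. It is the classical chemorepulsion model, and also the viscous form of the parabolic-hyperbolic system obtained from singular chemotaxis by the Cole-Hopf transformation. Its mass and entropy are supercritical, and its classical solvability for large data has been an open problem. We solve this problem in the radial class. In a ball with prescribed influx of cells, and in $\R^3$ with a positive far-field density, radial data of any size generate a global smooth solution. Without influx, the solution converges uniformly to the homogeneous state. The proof rests on two nonlinear maximum principles for scale-invariant anti-derivatives of $u$ and $\nabla w$.
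\end{abstract}

\subjclass[2020]{35A01, 35B40, 35B50, 35B65, 35Q92, 92C17}
\keywords{Chemorepulsion, Cole-Hopf transformation, large data, global regularity, supercritical problem, anti-derivative, maximum principle}
\maketitle

\section{Introduction}

The subject of this paper is the chemotaxis system
\begin{equation}\label{main}
\begin{cases}
u_t=\Delta u+\nabla\cdot(u\nabla w),\\
w_t=\Delta w-\sigma w+u
\end{cases}
\end{equation}
in three space dimensions. Here $u(x,t)$ is the density of cells, $w(x,t)$ is a signal which the cells produce and avoid, and $\sigma\ge0$ is its decay rate. For $\sigma=1$ this is the chemorepulsion model of Cie\'slak, Lauren\c{c}ot and Morales-Rodrigo \cite{CLM}, that is, the minimal Keller-Segel model with the direction of taxis reversed.

The system has a second origin, which was our starting point. The PDE-ODE hybrid model of tumor angiogenesis \cite{LSN} reads
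\begin{equation}\label{hybrid}
u_t=\nabla\cdot(D\nabla u-\xi u\nabla\ln c),\qquad c_t=-\mu uc .
\end{equation}
After a rescaling of $u$ and $t$, the Cole-Hopf transformation $w=-\frac{\xi}{D}\ln c$, $v=\nabla w$ turns it into
\begin{equation}\label{ph}
u_t-\nabla\cdot(uv)=\Delta u,\qquad v_t-\nabla u=0 .
\end{equation}
On the half line, Li and Wang \cite{LW} showed that a prescribed influx of cells selects a traveling wave of \eqref{ph}, and they proved its stability by estimating the anti-derivatives of $u$ and $v$. System \eqref{main} with $\sigma=0$ is \eqref{ph} with the viscosity $\Delta v$ added to the second equation. If the chemical in \eqref{hybrid} diffuses at the rate $D$, the same transformation gives \eqref{main} with $\sigma=0$ and the extra term $-\frac D\xi|\nabla w|^2$. Thus \eqref{main} is also the formal limit of that model for strong chemotaxis.

For all these systems a central question is whether large solutions stay smooth in the physical dimension. Repulsion alone does not settle it. The signal lags behind the cells, so a ring of cells can build a wall of repellent which drives the cells inside it toward the center. The available a priori information for \eqref{main} consists of the conservation of mass and the entropy identity
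\begin{equation}\label{entropy}
\begin{split}
&\frac{dE}{dt}+\int\Big(\frac{|\nabla u|^2}{u}+|\Delta w|^2+\sigma|\nabla w|^2\Big)=0,\\
&E=\int\Big(u\ln\frac u{\bar u}-u+\bar u+\frac12|\nabla w|^2\Big),
\end{split}
\end{equation}
where $\bar u>0$ is the mean or far-field density. For $\sigma=0$ the system is invariant under $(u,w)\mapsto(\lambda^2u,w)(\lambda x,\lambda^2t)$. Mass and entropy are therefore critical in two dimensions and supercritical in three. They allow a ball of radius $r$ to contain far more than the scale-invariant amount $O(r)$ of cells.

Our purpose is to close this gap for radial solutions. We prove that a ball of radius $r$ contains at most $Cr^{1+\gamma}$ cells for some $\gamma>0$, whatever the size of the data. Global regularity follows. As in \cite{LW} we pass to anti-derivatives, but we replace energy estimates by pointwise ones. The key observation is that, at a maximum of a suitable combination of the two anti-derivatives, the chemotactic flux becomes a concave quadratic function of the density. Its effect can then be bounded with no information on $u$.

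Three ingredients of the proof are classical. The accumulated mass is used for radial chemotaxis in the manner of J\"ager and Luckhaus \cite{JL}. Invariant regions for systems with equal diffusivities are treated by Chueh, Conley and Smoller \cite{CCS}, although our second region is not convex and relies on the concavity just mentioned. The H\"older estimate in Lemma \ref{holder} uses the doubling of variables as in \cite{IL,AC}.

We now review earlier work. For \eqref{main}, global smooth solutions in two dimensions and global weak solutions in dimensions three and four were obtained in \cite{CLM}. In three dimensions, smoothness is known under additional conditions on the solution \cite{CFHS}, and for weakened versions of the taxis term \cite{Tao}. The large-data problem is still recorded as open in \cite{LLM}, and to our knowledge it was open for radial data as well. For \eqref{ph} in $\R^3$, the global results of \cite{LLZ,DL,WXY,CP} all assume that some norm of the data is small. For \eqref{hybrid} with chemical diffusion, Winkler \cite{Win} constructed large radial solutions in a renormalized sense. Shi, Wang and Yang \cite{SWY} recently proved global regularity in every dimension for the consumption model with constant sensitivity. In that model the signal is bounded from the outset, whereas no such bound is available for $w$ in \eqref{main}.

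Our proof uses radial symmetry, the dimension three and the equality of the two diffusivities. It does not settle \eqref{main} for general non-radial data. Nor does it cover \eqref{hybrid} itself, with or without chemical diffusion.

Section 2 introduces the anti-derivatives and states the results. Section 3 contains the proofs.

\section{Preliminaries and main results}

{\bf Notations}. $B_r(x)$ is the open ball in $\R^3$ with center $x$ and radius $r$, and $B_r=B_r(0)$. Radial functions are written as functions of $r=|x|$, and
\[
\p:=r\,\frac{\p}{\p r}.
\]
We put $v=\nabla w$ and write $\|\cdot\|_q$ for the $L^q$ norm. The letter $C$ stands for positive constants whose values may vary.

\subsection{Scale-invariant anti-derivatives}
For a smooth radial solution of \eqref{main} we define
\begin{equation}\label{anti}
\phi(r,t)=\frac3r\int_0^ru(y,t)\,y^2dy,\qquad
\psi(r,t)=\frac1{r^3}\int_0^rw_r(y,t)\,y^3dy,
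\end{equation}
together with
\[
\rho=r^2u,\qquad p(r,t)=\frac3{r^3}\int_0^rw(y,t)\,y^2dy .
\]
All four functions are invariant under the scaling. The mean values of $u$ and $w$ over $B_r$ are $\phi/r^2$ and $p$. Integration by parts and differentiation give
\begin{equation}\label{rel}
\psi=w-p,\qquad \p p=3\psi,\qquad \p w=\p\psi+3\psi,\qquad \p\phi=3\rho-\phi .
\end{equation}
So $\psi>0$ means that $w$ forms a well, which drives the cells inward, and $\psi<0$ means that it forms a hill. The weights in \eqref{anti} are chosen so that $(\phi,\psi)$ solves a closed system.

\begin{lemma}\label{closed}
For $r>0$,
\begin{equation}\label{sys}
\begin{cases}
r^2\phi_t=\p^2\phi+\p\phi-6\rho+3\rho(\p\psi+3\psi),\\
r^2\psi_t=\p^2\psi+\p\psi-6\psi+\rho-\phi-\sigma r^2\psi,
\end{cases}
\end{equation}
and
\begin{equation}\label{peq}
p_t=p_{rr}+\frac4r\,p_r-\sigma p+\frac{\phi}{r^2}.
\end{equation}
\end{lemma}

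\begin{proof}
Integrating the two equations of \eqref{main} over $B_r$, we get
\[
r^2\phi_t=3r^3(u_r+uw_r)=3\p\rho-6\rho+3\rho\,\p w,\qquad
r^2p_t=3\p w+\phi-\sigma r^2p .
\]
By \eqref{rel}, $3\p\rho=\p^2\phi+\p\phi$ and $3\p w=\p^2p+3\p p$. This gives $\eqref{sys}_1$ and \eqref{peq}. Subtracting the equation for $p$ from $r^2w_t=\p^2w+\p w+\rho-\sigma r^2w$ and using \eqref{rel} again gives $\eqref{sys}_2$.
\end{proof}

We shall prove two inequalities, in this order:
\[
\psi\le\frac4{15}\sqrt\phi+O(r),\qquad \psi+\sqrt{\phi+9}-3\le O(r^\alpha),
\]
where $\alpha>0$. The first says that a deep well must contain many cells. The second says that cells can concentrate only on top of a hill. The numerical constant matters. Our proof of the first inequality needs a coefficient of $\sqrt\phi$ larger than $0.253$, and our proof of the second needs this coefficient to be smaller than $5/18\approx0.278$.

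\subsection{Initial data and statement of main results}
We first take $\Omega=B_R$ and, as in \cite{LW}, prescribe the flux of cells through the boundary:
\begin{equation}\label{bc}
\frac{\p u}{\p\nu}+u\frac{\p w}{\p\nu}=\eta(t),\qquad \frac{\p w}{\p\nu}=0\qquad\text{for }|x|=R .
\end{equation}
Here $\nu$ is the outer normal and $\eta\in C^\infty([0,\infty))$ is nonnegative. The choice $\eta\equiv0$ gives the usual Neumann problem. The initial data satisfy
\begin{equation}\label{data}
(u,w)|_{t=0}=(u_0,w_0)\in C(\bar\Omega)\times W^{1,4}(\Omega),\qquad u_0\ge0,\quad u_0\not\equiv0 .
\end{equation}

\begin{theorem}\label{thm-ball}
Let $\Omega=B_R\subset\R^3$ and $\sigma\ge0$. For all radial data satisfying \eqref{data}, the problem \eqref{main}, \eqref{bc} has a unique global solution
\[
(u,w)\in C\big([0,\infty);C(\bar\Omega)\times W^{1,4}(\Omega)\big)\cap C^\infty\big(\bar\Omega\times(0,\infty)\big)^2 .
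\]
If $\eta\equiv0$ and $\bar u$ denotes the mean of $u_0$, then $u$ is bounded and
\begin{equation}\label{conv}
\|u(\cdot,t)-\bar u\|_\infty+\|\nabla w(\cdot,t)\|_\infty\to0\quad\text{as }t\to\infty .
\end{equation}
If in addition $\sigma>0$, then $w(\cdot,t)\to\bar u/\sigma$ uniformly.
\end{theorem}

In the whole space we state the result in the variables of \eqref{ph}.

\begin{theorem}\label{thm-space}
Let $\bar u>0$ and $\sigma\ge0$. Let $u_0\ge0$ and $w_0$ be radial functions on $\R^3$, put $v_0=\nabla w_0$, and assume that $(u_0-\bar u,v_0)\in H^2(\R^3)$. Then the Cauchy problem for
\begin{equation}\label{uv}
u_t-\nabla\cdot(uv)=\Delta u,\qquad v_t-\nabla u=\Delta v-\sigma v
\end{equation}
has a unique global solution with $(u-\bar u,v)\in C([0,\infty);H^2(\R^3))$. It is smooth for $t>0$, and $\|u(\cdot,t)-\bar u\|_\infty+\|v(\cdot,t)\|_\infty\to0$ as $t\to\infty$.
\end{theorem}

Theorem \ref{thm-ball} also yields large global solutions without symmetry.

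\begin{corollary}\label{cor}
Let $\Omega=B_R$ and $\eta\equiv0$. Among the data \eqref{data} there is a relatively open set, containing all radial data, for which the solution is global, $u$ is bounded, and \eqref{conv} holds.
\end{corollary}

\section{Proofs of the main results}

\subsection{Reduction to an interior estimate}
Below, $\Omega$ is $B_R$ or $\R^3$. In the latter case we set $\eta\equiv0$, and $w$ denotes the solution of $\eqref{main}_2$ with datum $w_0$ given by the heat kernel, so that $\nabla w=v$. The theorems follow from local existence and from an a priori estimate in which boundary conditions play no role.

\begin{proposition}[Local existence]\label{local}
For the data of Theorem \ref{thm-ball} or \ref{thm-space}, radial or not, there is a unique solution in the stated class on a maximal interval $[0,T_*)$. It depends continuously on the data, it is smooth with $u>0$ for $t>0$, and it is radial if the data are. If $T_*<\infty$, then $\|u\|_\infty+\|v\|_\infty$ is unbounded as $t\uparrow T_*$.
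\end{proposition}

This is the standard contraction argument for the Duhamel formulas, followed by parabolic regularity and the strong maximum principle; see \cite[Theorem 3.1]{HW}, whose proof does not depend on the sign of the taxis term. The influx only adds a given function to the formula for $u$. In $\R^3$ one uses the inequality $\|fg\|_{H^2}\le C(\|f\|_\infty\|g\|_{H^2}+\|g\|_\infty\|f\|_{H^2})$.

\begin{proposition}[A priori estimate]\label{apriori}
Let $0<R_0\le1$ and $0<T\le\infty$. Let $(u,w)$ be a smooth radial solution of \eqref{main} on $\bar B_{R_0}\times[0,T)$ with $u>0$, and assume that
\begin{equation}\label{hyp}
\sup_{B_{R_0}}\big(u+|\nabla w|\big)(\cdot,0)\le M,\qquad
\sup_{0\le t<T}\int_{B_{R_0}}\big(u+|\nabla w|\big)\,dx\le M .
\end{equation}
Then there are $\gamma\in(0,\frac14)$ and $C>0$, depending only on $R_0$, $\sigma$ and $M$, such that
\begin{equation}\label{sub}
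\int_{B_r}u(x,t)\,dx\le Cr^{1+\gamma}\qquad\text{for }0<r\le R_0,\ 0\le t<T .
\end{equation}
\end{proposition}

In the rest of this subsection the hypotheses of Proposition \ref{apriori} are in force, and all constants depend only on $R_0$, $\sigma$ and $M$. From \eqref{anti} and \eqref{hyp},
\begin{equation}\label{rough}
0<\phi\le\frac Mr,\qquad|\psi|\le\frac M{r^2},\qquad
\phi(r,0)\le Mr^2,\qquad|\psi(r,0)|\le Mr .
\end{equation}
By smoothness and symmetry, we also have
\begin{equation}\label{origin}
\phi,\psi=O(r^2)\quad\text{as }r\to0,\ \text{locally uniformly in }t\in[0,T).
\end{equation}

We begin with the computation common to both maximum principles.

\begin{lemma}\label{touch}
Let $S\in C^2(0,\infty)$, $\ell=Lr^\alpha$ with $L,\alpha>0$, and $F=\psi+S(\phi)-\ell$. At an interior local maximum of $F(\cdot,t)$,
\begin{equation}\label{Ft}
r^2F_t\le Q+\alpha\ell\,(1+\alpha+3S'\rho)-\sigma r^2\psi,
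\end{equation}
where $S'$ and $S''$ are evaluated at $\phi$, and
\begin{equation}\label{Q}
Q=-S''(3\rho-\phi)^2-3(S')^2\rho\,(3\rho-\phi)+\rho\,(1-6S'+9S'\psi)-\phi-6\psi .
\end{equation}
\end{lemma}

\begin{proof}
At such a point $\p F=0$ and $\p^2F\le0$, that is,
\[
\p\psi+S'\p\phi=\alpha\ell,\qquad \p^2\psi+S'\p^2\phi\le\alpha^2\ell-S''(\p\phi)^2 .
\]
Multiply $\eqref{sys}_1$ by $S'$, add $\eqref{sys}_2$, and insert these relations. The result is
\[
\begin{split}
r^2F_t\le{}&(\alpha^2+\alpha)\ell-S''(\p\phi)^2-6\psi+\rho-\phi-\sigma r^2\psi\\
&-6S'\rho+3S'\rho\,(\alpha\ell-S'\p\phi+3\psi).
\end{split}
\]
Since $\p\phi=3\rho-\phi$, this is \eqref{Ft}.
\end{proof}

We first bound the depth of a well by the mass it contains.

\begin{lemma}\label{first}
There is $L_1>0$ such that
\begin{equation}\label{well}
\psi<\frac4{15}\sqrt\phi+L_1r\qquad\text{on }(0,R_0]\times[0,T).
\end{equation}
\end{lemma}

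\begin{proof}
Take $S(\phi)=-\frac4{15}\sqrt\phi$, $\alpha=1$ and $\ell=L_1r$ with $L_1=2M/R_0^3$. By \eqref{rough}, $F<0$ for $t=0$ and for $r=R_0$. By \eqref{origin}, $F<0$ for small $r>0$, uniformly on compact time intervals. If \eqref{well} fails, there is therefore a first time $t>0$ at which $F$ vanishes at some $r\in(0,R_0)$. This point is a maximum of $F(\cdot,t)$, and $F_t\ge0$ there.

At this point $\psi=\frac4{15}\sqrt\phi+\ell$, and
\[
S'=-\frac2{15}\phi^{-1/2},\qquad S''=\frac1{15}\phi^{-3/2}.
\]
Writing $\rho=\zeta\phi$ with $\zeta>0$, we obtain from \eqref{Q}
\[
\begin{split}
Q&=-\phi\Big(\frac4{25}\zeta^2-\frac{11}{15}\zeta+1\Big)
-\frac{\sqrt\phi}{15}\big(9\zeta^2-18\zeta+25\big)-\ell\Big(6+\frac65\zeta\sqrt\phi\Big)\\
&=-\phi\Big[\Big(1-\frac{2\zeta}5\Big)^2+\frac\zeta{15}\Big]
-\frac{\sqrt\phi}{15}\big[9(\zeta-1)^2+16\big]-\ell\Big(6+\frac65\zeta\sqrt\phi\Big).
\end{split}
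\]
Hence $Q\le-6\ell$. As $S'<0$ and $\psi>0$, \eqref{Ft} gives $r^2F_t\le-4\ell<0$, a contradiction.
\end{proof}

From now on we fix
\begin{equation}\label{S}
S(\phi)=\sqrt{\phi+9}-3,\qquad s=S(\phi),\qquad\text{so that}\quad\phi=s^2+6s .
\end{equation}
The second maximum principle depends on the following algebraic fact.

\begin{lemma}\label{algebra}
Let $\rho,\phi\ge0$ and $\psi=\ell-s$, where $0\le\ell\le\frac{19}{15}s+1$. Put $z=3S'\rho$. Then
\begin{equation}\label{Qneg}
Q\le-\frac1{180}\big(z^2+s^2+\ell+\ell^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $n=s+3$ and $h=\phi/(2n)$. Then
\[
S'=\frac1{2n},\qquad S''=-\frac1{4n^3},\qquad 3\rho-\phi=2n(z-h),\qquad \rho\,(1-6S')=\frac23sz,
\]
and $\phi+6\psi=s^2+6\ell$. So \eqref{Q} becomes
\[
Q=\frac{(z-h)^2}n-z(z-h)+\frac23sz+3z(\ell-s)-s^2-6\ell=-q_2z^2+q_1z-q_0,
\]
where
\[
q_2=\frac{s+2}{s+3},\qquad q_1=h\Big(1-\frac2n\Big)+3\ell-\frac73s,\qquad q_0=s^2+6\ell-\frac{h^2}n .
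\]
Since $h=s(n+3)/(2n)$ and $n\ge3$, we have
\begin{equation}\label{h}
0\le h\le\min\Big\{s,\frac n2\Big\},\qquad
h\Big(1-\frac2n\Big)=\frac s2\cdot\frac{n^2+n-6}{n^2}\le\frac{s+1}2 .
\end{equation}
For fixed $z$ and $s$, the left side of \eqref{Qneg} minus the right side is convex in $\ell$. It therefore suffices to check the two endpoints.

If $\ell=0$, then \eqref{h} gives $q_1\le0$ and $q_0\ge\frac23s^2$. As $q_2\ge\frac23$ and $z\ge0$, we get $Q\le-\frac23(z^2+s^2)$.

If $\ell=\frac{19}{15}s+1$, then \eqref{h} gives
\[
q_1\le\frac{59}{30}s+\frac72\le\frac{59}{30}(s+2),\qquad
q_0\ge s^2+\frac{38}5s+6-\frac s2\ge(s+2)(s+3).
\]
Thus $q_0q_2\ge(s+2)^2$, and so $q_1z\le\frac{59}{60}(q_2z^2+q_0)$. It follows that $Q\le-\frac1{60}(q_2z^2+q_0)$. Since
\[
s^2+\ell+\ell^2=\frac{586}{225}s^2+\frac{19}5s+2\le3q_0,
\]
this proves \eqref{Qneg}.
\end{proof}

\begin{lemma}\label{second}
Let $\alpha=10^{-3}$ and $r_0=\min\{R_0,1/(5L_1)\}$. There is $L\ge1$ such that
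\begin{equation}\label{hill}
\psi+S(\phi)<Lr^\alpha\qquad\text{on }(0,r_0]\times[0,T).
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell=Lr^\alpha$ and $F=\psi+S(\phi)-\ell$. By \eqref{rough} and $S(\phi)\le\phi/6$, we can choose $L>\max\{1,(180\sigma)^2\}$ so that $F<0$ for $t=0$ and for $r=r_0$. Suppose that \eqref{hill} fails. As in Lemma \ref{first}, \eqref{origin} provides an interior maximum of $F(\cdot,t)$ at which $F=0$ and $F_t\ge0$.

At this point, \eqref{well} and $\sqrt\phi\le s+3$ give
\[
0<\ell=\psi+s\le\frac4{15}(s+3)+\frac15+s=\frac{19}{15}s+1 ,
\]
so Lemma \ref{algebra} applies. The other terms in \eqref{Ft} satisfy
\[
\alpha\ell(1+\alpha+z)\le\frac{\ell+\ell^2+z^2}{360},\qquad
-\sigma r^2\psi\le\sigma r^2s\le\frac{s^2}{360}+90\sigma^2r^4 .
\]
Since $r\le1$, we conclude that $r^2F_t\le-\frac{1}{360}Lr^\alpha+90\sigma^2r^4<0$, a contradiction.
\end{proof}

It remains to exclude concentration on a steep hill. For this we use \eqref{hill} to bound the source in \eqref{peq} by $p_r$, which leaves two scalar differential inequalities.

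Fix $\chi\in C_c^\infty(B_{R_0})$ with $\int\chi=1$, and let $k(t)=\int\chi w\,dx$. Then $k'+\sigma k=\int(\chi u-\nabla\chi\cdot\nabla w)\,dx$. From \eqref{hyp}, the Poincar\'e inequality in $L^1(B_{R_0})$, and the bound $|p_r|=3|\psi|/r\le3M/r^3$, we get
\begin{equation}\label{k}
|k'+\sigma k|\le C,\qquad|p(r,t)-k(t)|\le\frac C{r^2},\qquad|p(r,0)-k(0)|\le C .
\end{equation}
Define
\[
P(r,t)=p(r,t)-k(t)+\frac{12L}\alpha\,r^\alpha .
\]
This function is continuous up to $r=0$, and $P_r\to+\infty$ as $r\to0$ for each $t$.

\begin{lemma}\label{scalar}
There are $r_1\in(0,r_0]$ and $C_1,N\ge1$ such that, on $(0,r_1]\times[0,T)$,
\begin{align}
&0\le s\le5Lr^\alpha-\frac r3P_r,\label{sP}\\
&P_t<P_{rr}+\frac2rP_r+\frac29P_r^2-\sigma P,\label{upper}\\
&P_t\ge P_{rr}+\frac4rP_r-\sigma P-C_1r^{\alpha-2},\label{lower}
\end{align}
and $|P|\le N$.
\end{lemma}

\begin{proof}
Since $\psi=\frac r3p_r=\frac r3P_r-4Lr^\alpha$, \eqref{sP} follows from \eqref{hill}. By \eqref{peq},
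\[
P_t=P_{rr}+\frac4rP_r-\sigma P+\frac{\phi-12(3+\alpha)Lr^\alpha}{r^2}+g,\qquad
g=\frac{12L\sigma}\alpha r^\alpha-k'-\sigma k .
\]
The function $g$ is bounded by \eqref{k}, so \eqref{lower} follows from $\phi\ge0$. Next, \eqref{S} and \eqref{sP} give
\[
\phi=6s+s^2\le30Lr^\alpha-2rP_r+50L^2r^{2\alpha}+\frac29r^2P_r^2 .
\]
Consequently
\[
P_t\le P_{rr}+\frac2rP_r+\frac29P_r^2-\sigma P+r^{\alpha-2}\big(-6L+50L^2r^\alpha+Cr^{2-\alpha}\big),
\]
and \eqref{upper} holds when $r_1$ is small.

Let $T'<T$. The maximum of $P$ over $[0,r_1]\times[0,T']$ is not attained at $r=0$. If it is positive, then \eqref{upper} shows that it is attained at $t=0$ or at $r=r_1$, where $|P|\le C$ by \eqref{k}. Hence $P\le C$. Finally, \eqref{sP} gives $P_r\le15Lr^{\alpha-1}$, so $P(r,t)\ge P(r_1,t)-15L/\alpha\ge-C$.
\end{proof}

We now improve boundedness to a one-sided H\"older estimate.

\begin{lemma}\label{holder}
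Let $\gamma=\min\{\alpha,1/N\}$. There is $A>0$ such that
\begin{equation}\label{Hol}
P(a,t)-P(b,t)\le A(b-a)^\gamma\qquad\text{for }0\le a\le b\le r_1,\ 0\le t<T .
\end{equation}
\end{lemma}

\begin{proof}
Put $\omega(\delta)=A\delta^\gamma$ and $Z(a,b,t)=P(a,t)-P(b,t)-\omega(b-a)$. Suppose that for some $T'<T$ the maximum of $Z$ over $0\le a\le b\le r_1$, $0\le t\le T'$ is positive. At a maximum point, $\delta=b-a$ satisfies
\begin{equation}\label{delta}
0<\delta\le1,\qquad\omega(\delta)\le2N .
\end{equation}
We choose $A$ large, independently of $T'$, in two steps.

{\bf Step 1}. The point is interior. We have $a>0$, because $Z_a\to+\infty$ as $a\to0$. Note also that $P(a,t)-P(b,t)\le p(a,t)-p(b,t)$. For $t=0$ this is at most $3M\delta$ by \eqref{rough}, so $t>0$ if $A\ge3M$. For large $A$, \eqref{delta} forces $\delta\le r_1/2$. If $b=r_1$, then $p(a,t)-p(b,t)\le24Mr_1^{-3}\delta$. Hence $b<r_1$ if $A\ge24Mr_1^{-3}$.

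{\bf Step 2}. An interior point is impossible. There $Z_t\ge0$ and $Z_a=Z_b=0$, and the second derivative of $Z$ in the direction $(1,-1)$ is nonpositive. Thus
\[
P_r(a,t)=P_r(b,t)=-\omega'(\delta),\qquad P_{rr}(a,t)-P_{rr}(b,t)\le4\omega''(\delta).
\]
Use \eqref{upper} at $a$ and \eqref{lower} at $b$. Since $P(a,t)>P(b,t)$, we obtain
\[
0\le4\omega''+\Big(\frac4b-\frac2a\Big)\omega'+\frac29(\omega')^2+C_1b^{\alpha-2}.
\]
By $b=a+\delta$ and \eqref{delta},
\[
\omega''=-(1-\gamma)\frac{\omega'}\delta,\qquad\frac4b\le\frac1a+\frac1\delta,\qquad
\frac29\omega'=\frac{2\gamma\omega}{9\delta}\le\frac1\delta,\qquad b^{\alpha-2}\le\delta^{\gamma-2}.
\]
Therefore
\[
0\le-(2-4\gamma)\frac{\omega'}\delta+C_1\delta^{\gamma-2}\le(C_1-\gamma A)\,\delta^{\gamma-2},
\]
which is false for $A>C_1/\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
Let $r\le r_1/2$. The function $y\mapsto y\phi(y,t)$ is increasing, so $\phi(y,t)\ge\phi(r,t)/2$ for $y\in[r,2r]$. Integrate \eqref{sP} over this interval against $dy/y$ and apply \eqref{Hol}. This gives
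\[
S\big(\phi(r,t)/2\big)\ln2\le Cr^\alpha+\frac13\big(P(r,t)-P(2r,t)\big)\le Cr^\gamma .
\]
By \eqref{S}, $\phi(r,t)\le Cr^\gamma$. Since $\int_{B_r}u\,dx=\frac{4\pi}3r\phi$, this is \eqref{sub}. For $r>r_1/2$, \eqref{sub} follows from \eqref{hyp}.
\end{proof}

\subsection{Proof of main results}
Let $e^{t\Delta}$ be the heat semigroup of $\Omega$, with the Neumann condition if $\Omega$ is a ball. Its kernel $G(t,x,y)$ is symmetric in $x,y$ and satisfies
\begin{equation}\label{gauss}
G(t,x,y)+\sqrt t\,|\nabla_xG(t,x,y)|\le Ct^{-3/2}e^{-|x-y|^2/(Ct)},\qquad0<t\le1;
\end{equation}
see for instance \cite[Lemma 2.2]{SWY}.

Consider a radial solution from Proposition \ref{local}, and put $t_0=\min\{1,T_*/3\}$. If $\eta\equiv0$, let $T=T_*$, which may be infinite. Otherwise let $T\in(2t_0,T_*]$ be any finite number. Constants may now depend on the solution and on $T$, but not on $t\in[t_0,T)$.

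\begin{lemma}\label{morrey}
There are $\gamma\in(0,\frac14)$ and $C>0$ such that, for $x\in\Omega$, $0<r\le1$ and $t_0\le t<T$,
\begin{equation}\label{Mor}
\int_{\Omega\cap B_1(x)}|v|\le C,\qquad\int_{\Omega\cap B_r(x)}u\le Cr^{1+\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{uloc}
\int_{\Omega\cap B_1(x)}(u+|v|)\le C .
\end{equation}
If $\eta\equiv0$, testing \eqref{main} with $\ln(u/\bar u)$ and $-\Delta w$ gives \eqref{entropy}. In $\R^3$ one tests the equation for $v$ with $v$; the computation is justified because, on compact subintervals of $(0,T_*)$, $u$ is positive and tends uniformly to $\bar u$ at infinity. Since $u\le u\ln\frac u{\bar u}-u+e\bar u$, \eqref{uloc} follows from $E(t)\le E(t_0)$. If $\eta\not\equiv0$, then $\frac d{dt}\int_\Omega u=4\pi R^2\eta$, so $\|u\|_1$ is bounded on the finite interval $[0,T)$. The Duhamel formula for $w$ and \eqref{gauss} then bound $\|v\|_1$.

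Apply Proposition \ref{apriori} from the time $t_0$, with $R_0=\min\{R,1\}$ in the ball and $R_0=1$ in $\R^3$. Together with \eqref{uloc} it gives
\begin{equation}\label{center}
\int_{\Omega\cap B_r}u\le Cr^{1+\gamma}\qquad\text{for }0<r\le3 .
\end{equation}
If $|x|\le2r$, then $B_r(x)\subset B_{3r}$ and \eqref{Mor} follows. If $|x|>2r$, then $B_r(x)$ covers at most the fraction $Cr^2/|x|^2$ of any sphere centered at the origin. By symmetry,
\[
\int_{\Omega\cap B_r(x)}u\le\frac{Cr^2}{|x|^2}\int_{\Omega\cap\{||y|-|x||<r\}}u(y,t)\,dy .
\]
For $|x|\le2$ the last integral is at most $C|x|^{1+\gamma}$ by \eqref{center}. For $|x|>2$ it is at most $C|x|^2$ by \eqref{uloc}. In both cases \eqref{Mor} follows.
\end{proof}

\begin{lemma}\label{bounded}
We have $\sup_{t_0\le t<T}\big(\|u(\cdot,t)\|_\infty+\|v(\cdot,t)\|_\infty\big)<\infty$.
\end{lemma}

\begin{proof}
Let $2t_0<T'<T$ and $K=1+\sup_{t_0\le t\le T'}\|u(\cdot,t)\|_\infty$. The constants below do not depend on $T'$. Covering $\Omega$ by balls of radius $\sqrt\tau$, we deduce from \eqref{gauss} and \eqref{Mor} that
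\begin{equation}\label{smooth}
\|e^{\tau\Delta}u(t)\|_\infty+\sqrt\tau\,\|\nabla e^{\tau\Delta}u(t)\|_\infty\le C\min\big\{K,\tau^{-1+\gamma/2}\big\}
\end{equation}
for $0<\tau\le1$ and $t_0\le t\le T'$. For $2t_0\le t\le T'$,
\[
v(t)=e^{-\sigma t_0}\nabla e^{t_0\Delta}w(t-t_0)+\int_0^{t_0}e^{-\sigma\tau}\nabla e^{\tau\Delta}u(t-\tau)\,d\tau .
\]
The first term is bounded by \eqref{gauss} and \eqref{Mor}: in $\R^3$ the gradient commutes with the semigroup, and in the ball one subtracts the mean of $w$ and uses the Poincar\'e inequality. Split the integral at $\tau=K^{-2/(2-\gamma)}$ and use \eqref{smooth}. Since $v$ is bounded on $[t_0,2t_0]$, we get
\begin{equation}\label{vK}
\|v(t)\|_\infty\le CK^\theta\quad\text{for }t_0\le t\le T',\qquad\theta=\frac{1-\gamma}{2-\gamma}.
\end{equation}

For $0<\delta\le t_0$ and $2t_0\le t\le T'$,
\[
\begin{split}
u(x,t)={}&\big(e^{\delta\Delta}u(t-\delta)\big)(x)-\int_0^\delta\!\!\int_\Omega\nabla_yG(\tau,x,y)\cdot(uv)(y,t-\tau)\,dy\,d\tau\\
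&+\int_0^\delta\eta(t-\tau)\int_{|y|=R}G(\tau,x,y)\,dS_y\,d\tau,
\end{split}
\]
where the last term is absent in $\R^3$. By \eqref{gauss}, \eqref{smooth} and \eqref{vK},
\[
\|u(t)\|_\infty\le C\delta^{-1+\gamma/2}+C\delta^{1/2}K^{1+\theta}+C .
\]
Choose $\delta=\varepsilon K^{-2\theta}$, with $\varepsilon\in(0,t_0]$ fixed so small that the middle term is at most $K/2$. Then $K\le CK^{1-\gamma}+\frac12K+C$. Hence $K\le C$, and \eqref{vK} bounds $v$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-ball} and \ref{thm-space}]
If $T_*$ were finite, Lemma \ref{bounded} with $T=T_*$ would contradict Proposition \ref{local}. So the solution is global.

Now let $\eta\equiv0$. By Lemma \ref{bounded}, $u$ and $v$ are bounded for $t\ge t_0$. The equations are then heat equations with a bounded flux and a bounded source, respectively. By parabolic regularity \cite{LSU}, $u$ and $v$ are uniformly H\"older continuous on $\bar\Omega\times[2,\infty)$. The Sobolev inequality, with the Poincar\'e inequality and elliptic regularity in the case of the ball, gives $\|u-\bar u\|_6\le C\|\nabla u\|_2$ and $\|v\|_6\le C\|\Delta w\|_2$. Since $u$ is bounded, \eqref{entropy} yields
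\[
\int_2^\infty\big(\|u-\bar u\|_6^2+\|v\|_6^2\big)\,dt<\infty .
\]
Together with the uniform continuity, this proves \eqref{conv}. Finally, in the ball the mean $\bar w$ of $w$ solves $\bar w'=-\sigma\bar w+\bar u$. If $\sigma>0$, it tends to $\bar u/\sigma$, and by \eqref{conv} so does $w$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix a radial datum and consider data close to it, so that their means $\bar u$ lie in a compact subset of $(0,\infty)$. Put $Y(t)=\|u(t)-\bar u\|_\infty+\|v(t)\|_\infty$. If $Y\le1$ on $[t-1,t]$, then $(u,v)(\cdot,t)$ has a uniform H\"older bound, and $\|u(t)-\bar u\|_2^2+\|v(t)\|_2^2\le CE(t)$. By interpolation there is $\varepsilon_0>0$ such that the further condition $E(t)\le\varepsilon_0$ implies $Y(t)\le\frac12$.

Along the radial solution, $Y$ and $E$ tend to zero. By continuous dependence and smoothing, there is $t_1>2$ such that all nearby solutions exist up to $t_1$ and satisfy $Y<1$ on $[t_1-1,t_1]$ and $E(t_1)<\varepsilon_0$. Since $E$ is nonincreasing, $Y$ never reaches $1$ afterwards. These solutions are therefore global, with $u$ bounded. The derivation of \eqref{conv} from boundedness did not use symmetry, so it applies to them.
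\end{proof}

\end{document}
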